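\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\opt}[1]{\mathrm{OPT}^{\mathrm{#1}}_n}

\title{The Secretary Problem with an Unreliable Precursor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A precursor is a signal without content that arrives no later than the best item of a secretary problem. Eberle and Lindermayr found the optimal policy when the signal is always correct and its time follows a power law, and they left noisy signals open. We drop both assumptions. The signal has an arbitrary known law, and with probability $\rho$ an adversary moves or suppresses it. If the adversary sees the arrival order, we determine the optimal success probability for every $n$, every law and every $\rho$. Two thresholds are asymptotically optimal for every precursor whose relative time has a density. For power laws the value has a closed form, whose case $\rho=0$ is the known result. A uniform precursor beats $1/e$ if and only if $\rho<1-1/\cosh 1\approx0.352$. We also characterize the limiting optimum when the adversary sees only the position of the best item, or nothing, and we solve the adversarial-order problem with a corrupted power-law signal.
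\end{abstract}

\section{Introduction}

In the secretary problem, $n$ items appear one at a time in random order, and we must stop at the best one after seeing only relative ranks. The optimal success probability tends to $1/e$~\cite{Lindley,Dynkin,GM}. Much recent work asks how far side information raises this number, and what is lost when the information is wrong~\cite{DLPV,FY,BCGY,CT}.

Eberle and Lindermayr~\cite{EL} proposed side information that consists only of a time. If the best item arrives at time $I$, a \emph{precursor} goes off at a random time $S\le I$. They studied \emph{$\alpha$-power signals}, where $S=\lceil IB\rceil$ and $B$ has density $\alpha\xi^{\alpha-1}$ on $(0,1]$. Their main theorem identifies the optimal policy and shows that its success probability tends to
\begin{equation}\label{eq:EL}
\frac{\alpha+(1-\alpha)_+^{1+1/\alpha}}{\alpha+1},\qquad\text{where } z_+=\max\{z,0\}.
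\end{equation}
This result needs a signal that is right with certainty and follows one particular family of laws. They examined corrupted signals by simulation and posed the theory as an open problem. Corruption does real damage. For $\alpha\ge1$, a false alarm at time $1$ makes their optimal policy accept the first item, and the same happens to the fallback rule in their experiments. We therefore ask: \emph{what is the best way to use a precursor of arbitrary law that cannot be fully trusted?}

Our answers come with matching upper and lower bounds.
\begin{itemize}
\item \textbf{Any law and any corruption rate.} Against the strongest adversary, a backward recursion gives the exact optimum for every $n$.
\item \textbf{Two thresholds suffice} in the limit for every density of $B$. For $\alpha$-power signals this extends \eqref{eq:EL} in closed form to all corruption rates.
\item \textbf{The knowledge of the adversary matters.} One who knows $I$ makes an $\alpha$-power signal worthless at an explicit corruption rate below $1$. One who knows nothing never does.
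\end{itemize}

\subsection{Overview of the model and the results}

The order is uniformly random. Given the order, a \emph{nominal} signal time $S\in[n]\cup\{\infty\}$ is drawn from a known law $\kappa(\cdot\mid I)$. Here $\infty$ means that no signal comes. Independently, with probability $\rho$, an adversary replaces $S$ by any element of $[n]\cup\{\infty\}$. We write $\theta=1-\rho$. At time $t$ the policy knows the first $t$ relative ranks, and the signal time if it is at most $t$. It is not told whether the signal was replaced. A \emph{record} is an item that is the best so far.

The \emph{consistency} $C$ of a policy is its success probability under the nominal signal. Its \emph{robustness} $R$ is its success probability under the adversary's signal. We maximize the \emph{guarantee} $\theta C+\rho R$ over randomized policies. Since policies can be mixed, the optima for all $\rho$ determine the optimal trade-off between $C$ and $R$.

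The adversary knows the policy but not its random bits. It is \emph{order-aware} if it sees the whole order, \emph{position-aware} if it sees only $I$, and \emph{oblivious} if it sees neither. The optimal guarantees satisfy $\opt{ord}\le\opt{pos}\le\opt{obl}$. A \emph{precursor with density $f$} is a nominal signal $S=\lceil IB\rceil$, where $B\in(0,1]$ is independent of the order and has density $f$.

\paragraph{Random order: optimal policies (Section~\ref{sec:ord}).}
An optimal policy against the order-aware adversary ignores the signal until a suitable record. It then either accepts that record or trusts the signal for the rest of the process (Theorem~\ref{thm:exact}). For a precursor with any density, each of the two decisions is asymptotically given by a threshold (Theorem~\ref{thm:two}). For $\alpha$-power signals, put $\theta^\star=(\alpha+1)/(e\alpha+e^{-\alpha})$. Then
\begin{equation}\label{eq:main}
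\opt{ord}\xrightarrow{n\to\infty}
\begin{cases}
\displaystyle\theta\,\frac{\alpha+a^{\alpha+1}}{\alpha+1}>\frac1e,&\theta>\theta^\star,\\[1.5ex]
1/e,&\theta\le\theta^\star,
\end{cases}
\end{equation}
where in the first case $b\in(1/e,1]$ and $a\in[0,b)$ are determined by
\begin{equation}\label{eq:ab}
\theta(\alpha+b^{\alpha+1})=(\alpha+1)b,\qquad a^\alpha=\Bigl(b^\alpha-\frac\alpha\theta\ln(eb)\Bigr)_+ .
\end{equation}
For $\rho=0$ we get $b=1$ and $a^\alpha=(1-\alpha)_+$, which is \eqref{eq:EL}.

\paragraph{Random order: weaker adversaries (Section~\ref{sec:weak}).}
Against the position-aware adversary, the best protection again has two parameters, for every density (Theorem~\ref{thm:pos}). The limiting value equals the order-aware one if $f$ is nonincreasing, and we give it explicitly for all $\alpha$-power signals. Against the oblivious adversary, an optimal policy of robustness $R$ waits for the signal until time $bn$, where $b$ is the larger root of $b\ln(1/b)=R$ (Theorem~\ref{thm:obl}).

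\paragraph{Adversarial order (Section~\ref{sec:adv}).}
We extend the randomized optimum $n^\alpha/\sum_{j\le n}j^\alpha$ of~\cite{EL} to every $\rho$ (Theorem~\ref{thm:adv}).

The body explains the results, and the appendix contains all proofs.

\subsection{Further related work}

The closest work is~\cite{EL}. We take from it the precursor model, the unnormalized form of the Bellman recursion, and the hard instances for adversarial order. Our corruption model is Huber's contamination model~\cite{Huber}. Consistency and robustness are the usual criteria for algorithms with predictions~\cite{LV}. Dallot et al.~\cite{DEGPS} study unreliable guidance for other online problems.

Describing a secretary policy by linear constraints is due to Buchbinder, Jain and Singh~\cite{BJS}. D\"utting et al.~\cite{DLPV} extended this to advice with a known distribution. Balkanski et al.~\cite{BCGY} use variables indexed by whole histories, as we do for Theorem~\ref{thm:exact}, to study consistency and robustness. Their adversary fixes the prediction independently of the order. For a prediction of $I$ that is given in advance, they show that the optimal consistency tends to $R+b$, with the same root $b$ as above. Their position prediction is exact when correct, whereas a precursor is random and is revealed only when it occurs. Tight or nearly tight results for predicted values appear in~\cite{BCGY,CT}. Acceptance regions made of several intervals, which can occur for a general density, go back to Presman and Sonin~\cite{PS}.

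\section{Random-order model: optimal policies}\label{sec:ord}

In this section the adversary is order-aware. For $0\le a\le b\le1$ we use the following policy.
\begin{quote}
$\cP(a,b)$: Let $\tau$ be the first record at or after time $an$. If $\tau\ge bn$, accept it. Otherwise, starting with the decision at $\tau$, play optimally for the nominal signal.
\end{quote}

\subsection{Warm-up: a uniform signal}

We first compute informally for $\alpha=1$, with time rescaled to $[0,1]$. Accepting a record at time $t$ wins with probability $t$, whatever the adversary does. Suppose that we instead accept the first record at or after both $t$ and the signal. Under the nominal signal this wins with probability $(1+t^2)/2$, so it guarantees $\theta(1+t^2)/2$. The first option is better late, and the second is better early.

The time $\tau$ has density $a/t^2$ on $[a,1]$. Hence $\cP(a,b)$ guarantees
\[
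a\ln\frac1b+\frac\theta2(b-a)\Bigl(a+\frac1b\Bigr).
\]
For $\rho=1/5$, the choice $b=1/2$ and $a\approx0.116$ gives about $0.405$. This beats both ignoring the signal ($1/e$) and trusting it ($0.4$).

\subsection{Bellman recursion and the exact optimum}

Let $Q^n_t$ be the largest nominal success probability, conditioned on a record at time $t$, among policies that do not stop before $t$. Write $\bar\kappa_t=\pr[S>t\mid I=t]$.

\begin{lemma}[Bellman recursion]\label{lem:bellman}
Conditioning also on the relative ranks before $t$ does not change $Q^n_t$. Put $V^n_s(n)=W_n=0$ and
\[
V^n_s(t-1)=V^n_s(t)+\Bigl(\kappa(s\mid t)-\frac{V^n_s(t)}t\Bigr)_+,\qquad
W_{t-1}=W_t+V^n_t(t-1)+\Bigl(\bar\kappa_t-\frac{W_t}t\Bigr)_+ .
\]
Then $nQ^n_t=\sum_{s\le t}\max\{t\kappa(s\mid t),V^n_s(t)\}+\max\{t\bar\kappa_t,W_t\}$. If $S\le I$ always holds, this equals $\sum_{s=1}^n\max\{t\kappa(s\mid t),V^n_s(t)\}$.
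\end{lemma}

This is ordinary dynamic programming. It already covers noise with a known law, such as the missed, false and late signals simulated in~\cite{EL}. Adversarial noise requires one more recursion.

\begin{theorem}[Exact optimum]\label{thm:exact}
Let $n$, $\kappa$ and $\rho$ be arbitrary. Define
\[
\Psi_t=\max\{t/n,\ \theta Q^n_t\},\qquad U_n=0,\qquad U_{t-1}=U_t+\tfrac1t(\Psi_t-U_t)_+ .
\]
Then $\opt{ord}=U_0$. The following deterministic policy is optimal. Wait for the first record $t$ with $\Psi_t\ge U_t$. Accept it if $t/n\ge\theta Q^n_t$, and otherwise play optimally for the nominal signal from $t$ on.
\end{theorem}

For the upper bound, we split the stopping probability of an arbitrary policy into two parts. The \emph{reserve} is spent whatever the signal does. The remainder can be spent only once the reserve cannot need it on any continuation of the order. Every policy is therefore dominated by a randomized rule that, at some record, either accepts or starts to trust the signal.

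\subsection{Two thresholds for every density}

Fix a precursor with density $f$. Let $k(s,t)=f(s/t)/t$ for $0<s<t\le1$, and let $k(s,t)=0$ otherwise. The continuous version of Lemma~\ref{lem:bellman} is
\begin{equation}\label{eq:V}
\begin{gathered}
V_s(1)=0,\qquad -V_s'(t)=\bigl(k(s,t)-V_s(t)/t\bigr)_+,\\
T(t)=\int_0^1V_s(t)\,ds,\qquad Q(t)=\int_0^1\max\{tk(s,t),V_s(t)\}\,ds .
\end{gathered}
\end{equation}
We set $Q(0)=T(0)$, and define
\[
J(a,b)=a\ln\frac1b+\theta a\int_a^b\frac{Q(t)}{t^2}\,dt\quad(a>0),\qquad J(0,b)=\theta Q(0).
\]
The nominal policy may be complicated. However, scale invariance forces $Q(t)$ to be nondecreasing and $Q(t)/t$ to be nonincreasing. Each of these facts yields one threshold.

\begin{theorem}[Two thresholds]\label{thm:two}
Let $f$ be any density and let $\theta^\star=1/(eQ(1/e))$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\theta\le\theta^\star$, then $\opt{ord}\to1/e$.
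\item If $\theta>\theta^\star$, let $b$ be the smallest solution of $\theta Q(b)=b$, and let $a$ maximize $J(\cdot,b)$ on $[0,b]$. Then $\cP(a,b)$ is asymptotically optimal, and
\[
\opt{ord}\to J(a,b)=\theta Q(a)>1/e .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:power}
For an $\alpha$-power signal, let $\beta=(1-\alpha)_+^{1/\alpha}$. Then
\[
Q(t)=\frac{\alpha+\max\{t,\beta\}^{\alpha+1}}{\alpha+1},
\]
the limit \eqref{eq:main} holds, and the thresholds are given by \eqref{eq:ab}.
\end{corollary}

For $\alpha=1$ we have $\theta^\star=1/\cosh1$. Writing $\theta=1/\cosh\gamma$ with $0\le\gamma<1$, equations \eqref{eq:ab} give $b=e^{-\gamma}$ and $a=\gamma\cosh\gamma-\sinh\gamma$. The resulting Pareto-optimal pairs are
\[
R=a\gamma,\qquad C=\tfrac12(1+a^2)-a\gamma(\cosh\gamma-1).
\]
In particular, a small robustness $R$ costs only $O(R^{3/2})$ in consistency.

\section{Random-order model: weaker adversaries}\label{sec:weak}

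Fix a precursor with density $f$. Against the two weaker adversaries, only the probability of stopping at $t$, given a record at $t$, matters. Its continuous version is a \emph{profile}: a measurable function $x\ge0$ on $(0,1]$ such that
\[
x(t)\le N(t):=1-\int_0^t\frac{x(u)}u\,du\qquad\text{almost everywhere}.
\]
Here $N(t)$ is the probability of not having stopped by time $t$. For $a\le b$ let $r_{a,b}(t)=(a/t)\one\{t\ge b\}$. This is the profile of the rule that, with probability $a/b$, accepts the first record after $b$. Families indexed by the signal time $s$ are assumed to be jointly measurable.

\subsection{The adversary knows the position of the best item}

Let $G(a,b)$ be the supremum of $\iint k(s,t)y_s(t)\,ds\,dt$ over families $y_s\ge0$ such that every $r_{a,b}+y_s$ is a profile. This describes a policy that sets aside probability $a/b$ for the first record after $b$, and uses the rest for the nominal signal. Different values of $s$ do not interact in $G(a,b)$.

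\begin{theorem}\label{thm:pos}
For every density $f$ and every $\rho$,
\[
\opt{pos}\to\sup_{0<a\le b<1}\Bigl\{a\ln\frac1b+\theta\,G(a,b)\Bigr\}.
\]
\end{theorem}

A priori the reserve could be any profile. The proof constructs a dual solution which shows that two parameters suffice.

\begin{corollary}\label{cor:pos}
If $f$ is nonincreasing, in particular for $\alpha$-power signals with $\alpha\le1$, then $\opt{pos}$ and $\opt{ord}$ have the same limit. For $\alpha$-power signals with $\alpha>1$, the limit of $\opt{pos}$ is
\begin{equation}\label{eq:pos}
\sup_{0<a\le b\le1}\Bigl\{a\ln\frac1b+\frac\theta{\alpha+1}\Bigl(\alpha\Bigl(1-\frac ab\Bigr)+\frac{a(b^\alpha-a^\alpha)}\alpha\Bigr)+\theta\,\frac{\alpha-1}\alpha\,a\Bigl(1-\frac{a^\alpha}{b^\alpha}\Bigr)\Bigr\}.
\end{equation}
It exceeds $1/e$ if and only if $\theta>1/(\alpha-1+1/\theta^\star)$.
\end{corollary}

The last term in \eqref{eq:pos} comes from early signals. After a signal at $s<a$, the policy accepts records in the window $[s,sb/a]$ and then pauses until $b$.

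\subsection{The adversary is oblivious}

For $R\in[0,1/e]$, let $a_R\le b_R$ be the roots of $t\ln(1/t)=R$, with $a_0=0$ and $b_0=1$. An \emph{$R$-fallback family} consists of profiles $x_s$ such that
\begin{itemize}[nosep]
\item for $s>b_R$, we have $x_s=r_{b_R,b_R}$;
\item for $s\le b_R$, the profile $x_s$ vanishes on $(0,s)$ and $\int x_s\ge R$.
\end{itemize}
Thus the policy waits for the signal until $b_R$, and accepts the next record if none has come. Let $C(R)$ be the supremum of $\iint k(s,t)x_s(t)\,ds\,dt$ over these families. Again the values of $s$ do not interact. Write $H_n=\sum_{j\le n}1/j$.

\begin{theorem}\label{thm:obl}
Let $f$ be any density and let the adversary be oblivious. For each $R\in[0,1/e]$, some policy has robustness at least $R$ and consistency at least $C(R)-o(1)$. Every policy of robustness $R'$ has consistency at most $C((R'-H_n/n)_+)+o(1)$. Both errors are uniform, so
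\[
\opt{obl}\to\sup_{0\le R\le1/e}\{\theta C(R)+\rho R\}.
\]
\end{theorem}

\begin{corollary}\label{cor:obl}
For $\alpha$-power signals, $C(R)\ge R+T(a_R)-T(b_R)$, with equality if $\alpha\le1$. Here $T$ is constant on $[0,\beta]$, and
\[
T(t)=\frac\alpha{\alpha+1}+\frac{1-\alpha}\alpha\,t-\frac{t^{\alpha+1}}{\alpha(\alpha+1)}\qquad\text{for }t\ge\beta .
\]
For every $\alpha>0$ and $\rho<1$, the limit of $\opt{obl}$ exceeds $1/e$.
\end{corollary}

\section{Adversarial order}\label{sec:adv}

Now the adversary chooses the instance and also, with probability $\rho$, the signal time. Let $\opt{adv}$ be the best worst-case success probability of a randomized policy, and let $g_i=i^\alpha-(i-1)^\alpha$.

\begin{theorem}\label{thm:adv}
Consider an $\alpha$-power signal. Let $c$ be the largest number in $(0,1]$ that satisfies $\theta\sum_{i=1}^ng_i\min\{c,i^{-\alpha}\}\le1$. Then
\[
\opt{adv}=\Bigl(\sum_{i=1}^n\min\{1,ci^\alpha\}\Bigr)^{-1}.
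\]
For fixed $\alpha$ and $\rho<1$, we have $n\cdot\opt{adv}\to(\alpha+1)/(\alpha+1-\alpha e^{-\rho/(\theta\alpha)})$.
\end{theorem}

For $\rho=0$ we get $c=n^{-\alpha}$ and the formula of~\cite{EL}. For every $\rho<1$, the signal improves on the benchmark $1/n$ by a constant factor.

\section{Discussion and limitations}

In the random-order model, the results remove both assumptions behind \eqref{eq:EL}: the signal may be wrong, and its law may be arbitrary. Some restrictions remain. Theorem~\ref{thm:exact} holds for every nominal law, but our random-order limit theorems assume a precursor with a density. For the oblivious adversary and $\alpha>1$, we have the exact variational formula of Theorem~\ref{thm:obl} but no closed form. Finally, the policies know the nominal law, and corruption occurs independently of the order. An adversary who also chooses which orders to corrupt is not covered.

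\appendix

\section{Omitted proofs from Section~\ref{sec:ord}}

\subsection{The exact optimum}

The relative ranks are independent, and time $t$ is a record with probability $1/t$. Given the first $t$ relative ranks, $I=t$ has probability $t/n$ if $t$ is a record, and probability $0$ otherwise.

Let $1=t_1<t_2<\cdots$ be the record times. Let $\omega^j$ be the vector of the first $t_j$ relative ranks; we call it a \emph{record history}. For a policy, let $x_s(\omega)$ be the probability of stopping at the last item of $\omega$ when the signal time is $s$. This number is the same for all $s>|\omega|$. The consistency is
\begin{equation}\label{eq:C}
C=\E\sum_j\frac{t_j}n\sum_s\kappa(s\mid t_j)\,x_s(\omega^j).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:bellman}]
For a policy that does not stop before $t$, identity \eqref{eq:C} also holds conditionally on a record history of length $t$. In this identity, stopping at a record $u$ after a signal at $s\le u$ earns $u\kappa(s\mid u)/n$. Stopping there before the signal earns $u\bar\kappa_u/n$. These rewards and the law of the later records do not depend on the history.

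By backward induction, $V^n_s(t)/n$ is the most that can be earned after $t$ for a signal time $s\le t+1$. Likewise, $W_t/n$ is the most that can be earned after $t$ for all signal times $s>t$ together. Indeed, each recursion takes the better of stopping and continuing if $t$ is a record, and the signal times $s>t-1$ split into $s=t$ and $s>t$. Taking the better action at $t$ in each signal state gives the formula for $Q^n_t$.

If $S\le I$, then $\bar\kappa_t=0$ and $V^n_s(t)=V^n_s(s-1)$ for $t<s$. Hence $W_t=\sum_{s>t}V^n_s(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The number $U_0$ is the value of the stopping problem without a signal in which a record at $t$ pays $\Psi_t$. The stated policy follows the optimal rule for this problem. When that rule stops at $t$, the policy secures a conditional guarantee of $t/n$ or $\theta Q^n_t$, whichever is larger. Hence $\opt{ord}\ge U_0$.

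For the converse, fix any policy. For record histories $\omega$ put
\[
r(\omega)=\min_sx_s(\omega),\qquad y_s(\omega)=x_s(\omega)-r(\omega)\ge0 .
\]
The adversary attains this minimum at the last record, so $R=\E\sum_j(t_j/n)\,r(\omega^j)$. By \eqref{eq:C},
\begin{equation}\label{eq:split}
\theta C+\rho R=\E\sum_j\frac{t_j}n\,r(\omega^j)+\theta\,\E\sum_j\frac{t_j}n\sum_s\kappa(s\mid t_j)\,y_s(\omega^j).
\end{equation}

Let $F(\omega)$ be the minimum of $1-\sum_jr(\omega^j)$ over all complete orders that extend $\omega$. The sum runs over all records of the complete order. Along any order, the increments $\Delta(\omega^j)=F(\omega^j)-F(\omega^{j-1})$ are nonnegative, where $F(\omega^0)=0$. Moreover,
\begin{equation}\label{eq:mass}
\sum_j\bigl(r(\omega^j)+\Delta(\omega^j)\bigr)\le1,\qquad
\sum_{i\le j}y_s(\omega^i)\le F(\omega^j)\quad\text{for all }s,j .
\end{equation}
The first inequality is the definition of $F$ at the last record. For the second, take an extension of $\omega^j$ that attains $F(\omega^j)$. On this order the policy stops with total probability at most $1$ under signal $s$.

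Put $M_j=F(\omega^j)-\sum_{i<j}y_s(\omega^i)$ and $h_s(\omega^j)=y_s(\omega^j)/M_j\in[0,1]$, with $0/0=0$. Then $M_j=\Delta(\omega^j)+(1-h_s(\omega^{j-1}))M_{j-1}$, and therefore
\[
y_s(\omega^j)=\sum_{i\le j}\Delta(\omega^i)\,h_s(\omega^j)\prod_{l=i}^{j-1}\bigl(1-h_s(\omega^l)\bigr).
\]
The number $h_s(\omega)$ is the same for all $s>|\omega|$. So starting at $\omega^i$ and accepting each record with probability $h_s$ is a valid policy. Its conditional nominal success probability is at most $Q^n_{t_i}$. The last expectation in \eqref{eq:split} is thus at most $\E\sum_i\Delta(\omega^i)Q^n_{t_i}$. Consequently,
\[
\theta C+\rho R\le\E\sum_j\bigl(r(\omega^j)+\Delta(\omega^j)\bigr)\Psi_{t_j}.
\]
By \eqref{eq:mass}, the numbers $r+\Delta$ are the stopping probabilities of a randomized rule that does not use the signal. The right-hand side is therefore at most $U_0$.
\end{proof}

\subsection{Profiles and the passage to the limit}

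For a profile $x$, the function $m(t)=tN(t)$ satisfies $m'=N-x\ge0$, so it is nondecreasing. Let $V\ge0$ be nonincreasing and absolutely continuous. Since $(NV)'=NV'-xV/u$ and $N\ge x$,
\begin{equation}\label{eq:dual}
\int_{t}^{t'}x(u)\Bigl(\frac{V(u)}u-V'(u)\Bigr)du\le N(t)V(t)-N(t')V(t').
\end{equation}
Equality holds if $x=N$ wherever $V'<0$.

For an integrable weight $w\ge0$, let $\cV[w](t)$ be the supremum of $\int wx$ over profiles that vanish on $(0,t)$. As $x\le1$, this is $1$-Lipschitz in $w\in L^1[t,1]$. For $t>0$, it is the solution of $V(1)=0$ and $-V'=(w-V/t)_+$. Indeed, this solution satisfies $V/u-V'=\max\{w,V/u\}$. So \eqref{eq:dual} gives the upper bound, and the profile $x=N\one\{uw>V\}$ attains it. In particular, $V_s=\cV[k(s,\cdot)]$.

A \emph{discrete profile}~\cite{BJS} is a vector $x\ge0$ with $x(t)+\sum_{j<t}x(j)/j\le1$ for all $t\in[n]$. These are exactly the probabilities $\pr[\text{stop at }t\mid t\text{ is a record}]$ of rules without a signal. To realize one, accept a record at $t$ with probability $x(t)/(1-\sum_{j<t}x(j)/j)$.

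We call $((t-1)/n,t/n]$ \emph{cell} $t$, and define two positive linear maps:
\[
x^\uparrow(u)=\frac{t-1}{nu}\,x(t)\quad\text{for $u$ in cell $t$},\qquad
x^\downarrow(t)=t\int_{\text{cell }t}\frac{x(u)}u\,du .
\]
For $\sigma,\tau\in(0,1]$ put $k_n(\sigma,\tau)=n\kappa(\lceil n\sigma\rceil\mid\lceil n\tau\rceil)$, and let $\varepsilon_n=\|k_n-k\|_1+2H_n/n$.

\begin{lemma}\label{lem:limit}
\begin{enumerate}[label=(\roman*),nosep]
\item The map $\uparrow$ sends discrete profiles to profiles. If $0\le x\le1$, then $x^\uparrow\ge x(t)-1/t$ on cell $t$.
\item The map $\downarrow$ sends profiles to discrete profiles. If $x\ge0$, then $x^\downarrow(t)$ is at least the average of $x$ on cell $t$.
\item For a precursor with a density, $\varepsilon_n\to0$, $Q^n_1\to Q(0)$, and $Q^n_{\lceil n\tau\rceil}\to Q(\tau)$ for $\tau\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $x^\uparrow$ vanishes on cell $1$. For $u$ in cell $t\ge2$, integration gives
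\[
x^\uparrow(u)+\int_0^u\frac{x^\uparrow(v)}v\,dv=x(t)+\sum_{2\le j<t}\frac{x(j)}j\le1 .
\]
Also $(t-1)/(nu)\ge1-1/t$ on cell $t$.

(ii) Since $m$ is nondecreasing, $N(t/n)\ge(1-1/t)N((t-1)/n)$. Hence
\[
x^\downarrow(t)\le N\bigl((t-1)/n\bigr)=1-\sum_{j<t}x^\downarrow(j)/j .
\]
Also $t/u\ge n$ on cell $t$.

(iii) For fixed $\tau$, we have $k_n(\cdot,\tau)\to k(\cdot,\tau)$ in $L^1$. This is clear if $f$ is continuous on $[0,1]$. It follows in general because both sides are $L^1$-contractions of $f$. Dominated convergence gives $\varepsilon_n\to0$.

For weights $w_j\ge0$, the recursion $V^n(n)=0$, $V^n(t-1)=V^n(t)+(w_t-V^n(t)/t)_+$ computes the maximum of $\sum_{j>t}w_jx(j)$ over discrete profiles. Let $w^n$ equal $nw_j$ on cell $j$. Parts (i) and (ii) give
\begin{equation}\label{eq:compare}
0\le V^n(t)-\cV[w^n](t/n)\le\sum_{j>t}w_j/j .
\end{equation}
Taking $w_j=\kappa(s\mid j)$ and averaging over $s$ yields $\int_0^1|V^n_{\lceil n\sigma\rceil}(t)-V_\sigma(t/n)|\,d\sigma\le\varepsilon_n$. For $t=0$ this shows $Q^n_1\to T(0)$. For $t=\lceil n\tau\rceil$, Lemma~\ref{lem:bellman} reads
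\[
Q^n_t=\int_0^1\max\Bigl\{\frac tn\,k_n(\sigma,\tau),\,V^n_{\lceil n\sigma\rceil}(t)\Bigr\}d\sigma .
\]
Both arguments of the maximum converge in $L^1$ to those in \eqref{eq:V}.
\end{proof}

\subsection{Two thresholds}

\begin{lemma}\label{lem:shape}
For each $\xi\in(0,1]$, the function $t\mapsto V_{\xi t}(t)$ is nonincreasing. The function $Q$ is positive, continuous and nondecreasing on $[0,1]$, with $Q(1)=1$. The ratio $Q(t)/t$ is nonincreasing, and $T(t)=t\int_t^1Q(u)u^{-2}\,du$.
\end{lemma}

\begin{proof}
The function $v(u)=V_{\xi t}(ut)$ solves $-v'=(f(\xi/u)-v)_+/u$ on $[1,1/t]$, and it vanishes at $1/t$. This equation does not involve $t$. For $t'<t$, the corresponding solution is nonnegative at $1/t$. Solutions do not cross, so $V_{\xi t'}(t')\ge V_{\xi t}(t)$.

Substituting $s=\xi t$ in \eqref{eq:V} gives
\[
\frac{Q(t)}t=\int_0^1\max\{f(\xi),V_{\xi t}(t)\}\,d\xi+\frac1t\int_t^1V_s(s)\,ds ,
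\]
which is nonincreasing and equals $1$ at $t=1$.

Next, $g(t)=\int_0^1(f(\xi)-V_{\xi t}(t))_+\,d\xi\in[0,1]$ is nondecreasing. By \eqref{eq:V}, we have $T'=-g$ almost everywhere and $Q=T+tg$. Thus
\[
Q(t)=T(0)+\int_0^t\bigl(g(t)-g(u)\bigr)\,du
\]
is nondecreasing and tends to $T(0)>0$ as $t\to0$. The two monotonicity properties together imply continuity. Finally, $(T/t)'=-Q/t^2$ and $T(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Psi(t)=\max\{t,\theta Q(t)\}$. Let $U$ solve $U(1)=0$ and $-U'=(\Psi-U)_+/t$. By Lemma~\ref{lem:limit}(iii) and \eqref{eq:compare} with $w_j=\Psi_j/j$, we have $U_{\lceil n\delta\rceil}\to U(\delta)$ for each $\delta\in(0,1]$.

We claim that $U_l\le U_0\le U_l+l/n$ for $l\in[n]$. Let $T_l$ be the best nominal success probability of a policy that stops only after time $l$. Waiting for the first record after $l$ shows that $\theta T_l\le U_l$. A record at $t\le l$ is independent of the later records, so $Q^n_t\le l/n+T_l$. Hence $\Psi_t\le l/n+U_l$ for all $t\le l$, which proves the claim. It follows that $\opt{ord}\to U(0+)$.

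The function $\Psi$ is nondecreasing and $U$ is nonincreasing. So $\{\Psi>U\}$ is an interval ending at $1$. On this interval $U(t)=t\int_t^1\Psi(u)u^{-2}\,du$. To its left, $U$ is constant and at least this expression. Therefore
\begin{equation}\label{eq:sup}
U(0+)=\sup_{0<t\le1}\ t\int_t^1\frac{\Psi(u)}{u^2}\,du .
\end{equation}

Suppose that $\theta\le\theta^\star$. Then $\Psi(t)=t$ on $[1/e,1]$, so $U(t)=t\ln(1/t)$ there. As $U(1/e)=\Psi(1/e)$, the function $U$ equals $1/e$ on $(0,1/e]$.

Now suppose that $\theta>\theta^\star$. Then $b>1/e$. We have $\Psi(t)=\theta Q(t)>t$ for $t<b$, and $\Psi(t)=t$ for $t\ge b$. The expression in \eqref{eq:sup} is $J(t,b)$ for $t\le b$, and it is $t\ln(1/t)\le J(b,b)$ for $t\ge b$. Hence $U(0+)=J(a,b)\ge J(1/e,b)>1/e$. Moreover,
\begin{equation}\label{eq:dJ}
\partial_tJ(t,b)=\bigl(J(t,b)-\theta Q(t)\bigr)/t .
\end{equation}
This derivative is negative at $t=b$. So either $a=0$ or it vanishes at $a$, and in both cases $J(a,b)=\theta Q(a)$.

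The guarantee of $\cP(a,b)$ is at least $\E[\tau/n;\,bn\le\tau\le n]+\theta\,\E[Q^n_\tau;\,\tau<bn]$. If $a=0$, then $\tau=1$. If $a>0$ and $n$ is large, then $\pr[\tau=t]=(\lceil an\rceil-1)/(t(t-1))$ for $t\ge an$. In both cases the bound tends to $J(a,b)$ by Lemma~\ref{lem:limit}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
We have $tk(s,t)=\alpha(s/t)^{\alpha-1}$ for $s<t$. Equation \eqref{eq:V} is solved by
\begin{equation}\label{eq:Vpower}
V_s(t)=(s/t)^{\alpha-1}(1-t^\alpha)\qquad\text{for }t\ge\max\{s,\beta\},
\end{equation}
with $V_s$ constant for smaller $t$. For $t\ge\beta$ this gives
\[
Q(t)=t+\int_t^1(1-s^\alpha)\,ds=\frac{\alpha+t^{\alpha+1}}{\alpha+1}.
\]
On $[0,\beta]$, the functions $Q$ and $T$ are equal and constant. As $\beta<1/e$, the formulas for $\theta^\star$ and $b$ follow. The root $b$ is unique because $Q(t)/t$ is strictly decreasing.

For $t\in[\beta,b]$, integration and the equation for $b$ give
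\[
J(t,b)-\theta Q(t)=t\Bigl(\frac\theta\alpha(b^\alpha-t^\alpha)-\ln(eb)\Bigr).
\]
For $t\le\beta$, we have $J(t,b)\ge\theta T(t)=\theta Q(t)$. By \eqref{eq:dJ}, the number $a$ in \eqref{eq:ab} is therefore at least $\beta$ and maximizes $J(\cdot,b)$.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:weak}}

Given a policy, fix the signal time $s\in[n]\cup\{\infty\}$ and let $x_s(t)=\pr[\text{stop at }t\mid t\text{ is a record}]$. This is also the success probability given $I=t$ and signal time $s$. Each $x_s$ is a discrete profile, and $x_s(t)=x_\infty(t)$ for $t<s$. Conversely, the acceptance probabilities given before Lemma~\ref{lem:limit} realize every such family. The consistency is $\frac1n\sum_{s,t}\kappa(s\mid t)x_s(t)$. The robustness is $\frac1n\sum_t\min_sx_s(t)$ for the position-aware adversary, and $\min_s\frac1n\sum_tx_s(t)$ for the oblivious one.

The following observation is used in both corollaries.

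\begin{lemma}\label{lem:late}
Let $f$ be nonincreasing, let $s<b\le1$, and let $x$ be a profile that vanishes on $(0,s)$. With $c=bN(b)$, we have $\int_0^bk(s,t)x(t)\,dt\le V_s(c)-N(b)V_s(b)$.
\end{lemma}

\begin{proof}
As $m$ is nondecreasing, $c\ge s$ and $N(t)\le\min\{1,c/t\}$ on $(0,b]$, with equality at $b$. The integral equals $\int_s^bf(s/t)\,d(-N)(t)$, and its integrand is nondecreasing in $t$. So it does not decrease if we replace $x$ by $r_{c,c}$, whose survival function is $\min\{1,c/t\}$. Now apply \eqref{eq:dual} to $r_{c,c}$ and $V_s$ on $[c,b]$.
\end{proof}

\subsection{The position-aware adversary}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\Lambda$ be the supremum of $\int r+\theta\iint k(s,t)y_s(t)\,ds\,dt$ over $r,y_s\ge0$ such that every $r+y_s$ is a profile. We first show that $|\opt{pos}-\Lambda|\le\varepsilon_n$.

For a policy, put $r=\min_sx_s$ and $y_s=x_s-r$. Its guarantee is
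\[
\frac1n\sum_t\Bigl(r(t)+\theta\sum_s\kappa(s\mid t)y_s(t)\Bigr).
\]
By Lemma~\ref{lem:limit}(i), the functions $r^\uparrow$ and $y^\uparrow_{\lceil n\sigma\rceil}$ are feasible for $\Lambda$ and lose at most $\varepsilon_n$. Conversely, take a feasible $(r,y)$. We may assume that $y_\sigma$ vanishes on $(0,\sigma)$. Then $x_\infty=r^\downarrow$ and $x_s=r^\downarrow+n\int_{\text{cell }s}y_\sigma^\downarrow\,d\sigma$ define a policy. It loses at most $\varepsilon_n$ by Lemma~\ref{lem:limit}(ii).

It remains to show that restricting $r$ to the profiles $r_{a,b}$ does not change $\Lambda$. Both suprema are $1$-Lipschitz in $\theta$ and in $f\in L^1$. We may therefore assume that $0<\theta<1$ and that $f$ is a nonconstant polynomial that is positive on $[0,1]$.

\paragraph{Step 1: solutions with a limited acceptance time.}
Let $\varphi(p)=\theta f(e^{-p})$ for $p\ge0$, and let $v(p;z)$ solve
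\[
\partial_pv=-(\varphi-v)_+,\qquad v(0;z)=z .
\]
This solution is continuous and strictly increasing in $z$. Put $z_0(s)=\theta V_s(s)$, so that $\theta V_s(t)=v(\ln(t/s);z_0(s))$ for $t\ge s$. The function $z_0$ is continuous, positive on $(0,1)$, and at most $\sup\varphi$. It is nonincreasing by Lemma~\ref{lem:shape}.

For $P>0$, let $\lambda(z,P)$ be the measure of $\{p\in[0,P]:\varphi(p)>v(p;z)\}$. At an accumulation point of $\{\varphi=v\}$ we have $\varphi'=\partial_pv=0$. The zeros of $\varphi'$ are isolated, so $\{\varphi=v\}$ is countable. Hence $\lambda$ is continuous in $z$.

The function $\lambda$ is nonincreasing in $z$. It equals $P$ at $z=0$, and it vanishes exactly when $z\ge\max_{[0,P]}\varphi$. It is strictly decreasing where $0<\lambda<P$, because there the continuous function $\varphi-v$ takes all small positive values. For real $L$ and $P$ we can therefore define
\[
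\zeta(L,P)=\begin{cases}
0,&P\le L_+,\\
\text{the solution $z$ of }\lambda(z,P)=L,&0<L<P,\\
\max_{[0,P]}\varphi-L,&L\le0<P .
\end{cases}
\]
This function is nondecreasing in $P$ and lies between $0$ and $\sup\varphi+(-L)_+$. For fixed $P>0$, it is continuous in $L$ except at $L=P$.

Given $b\in(0,1]$ and $L\in\mathbb R$, put
\[
z(s)=\max\{z_0(s),\zeta(L,\ln(b/s))\},\qquad \bar V_s(t)=v\bigl((\ln(t/s))_+;z(s)\bigr).
\]
Then $\bar V_s\ge\theta V_s\ge0$ and $-\bar V_s'=(\theta k-\bar V_s/t)_+$. Define
\[
\bar D(t)=\frac1t\int_0^1\bar V_s(t)\,ds-\ln\frac1t,\qquad D_0(t)=\frac{\theta T(t)}t-\ln\frac1t,
\]
and
\[
q(t)=\int_0^1\Bigl(\frac{\bar V_s(t)}t-\bar V_s'(t)\Bigr)ds
=\int_0^1\max\{\theta f(\xi),\bar V_{\xi t}(t)\}\,d\xi+\frac1t\int_t^1z(s)\,ds .
\]
We have $t\bar D'=1-q$, $tD_0'=1-\theta Q/t$, and $q\ge\theta Q/t$. The key point is that $z$ is nonincreasing in $s$, so $q$ is nonincreasing in $t$.

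\paragraph{Step 2: choice of $b$ and $L$.}
We find $b<1$ and $L$ such that
\begin{equation}\label{eq:tangent}
q(b)=1,\qquad\bar D(b)=0 .
\end{equation}
Note that $z(s)=z_0(s)$ for $s\ge b$, and that
\[
\bar V_{\xi b}(b)=v\bigl(\ln(1/\xi);\max\{z_0(\xi b),\zeta(L,\ln(1/\xi))\}\bigr).
\]
By dominated convergence, $q(b)$ and $\bar D(b)$ are continuous in $(b,L)$. For fixed $L$, the value $q(b)$ is strictly decreasing in $b$ and tends to infinity as $b\to0$. Let $b(L)$ be the solution of $q(b)=1$ in $(0,1]$, and let $b(L)=1$ if there is none. Then $b(L)$ is continuous, and so is $E(L)=\bar D(b(L))$.

If $L<-1$, then $\bar V_{\xi b}(b)\ge-L>1$. Hence $b(L)=1$ and $E(L)>0$.

Now let $L\to\infty$. We have $\zeta(L,\ln(1/\xi))=0$ for $\xi\ge e^{-L}$. So $q(b)$ and $\bar D(b)$ converge to $\theta Q(b)/b$ and $D_0(b)$, uniformly in $b$. The first limit is strictly decreasing and equals $\theta<1$ at $b=1$. Thus $b(L)$ tends to the root $b_0<1$ of $\theta Q(b_0)=b_0$. Since $D_0'>0$ on $(b_0,1]$ and $D_0(1)=0$, we get $E(L)\to D_0(b_0)<0$.

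Choose $L$ with $E(L)=0$, and put $b=b(L)$. If $b=1$, then $1\le q(1)\le\theta+\bar D(1)=\theta$, a contradiction. So $b<1$ and \eqref{eq:tangent} holds.

\paragraph{Step 3: the upper bound $\Lambda\le\int_0^1z$.}
On $[b,1]$ we have $\theta Q/t\le q\le1$. So $\bar D$ and $D_0$ are nondecreasing there, and $\bar D\ge0$. Also $D_0<0$ on $[b,1)$, since $D_0(1)=0$ and $D_0'(1)=1-\theta>0$.

Moreover, $\bar D(1)>0$. Otherwise $\bar V_s(1)=0$ for almost all $s$, which gives $\bar V_s=\theta V_s$ and contradicts $\bar D(b)>D_0(b)$. Hence
\[
\eta=\frac{-D_0}{\bar D-D_0}
\]
is Lipschitz and nonincreasing on $[b,1]$, with $\eta(b)=1$ and $\eta(1)=0$. Extend it by $\eta=1$ on $(0,b]$, and put
\[
\hat V_s=\eta\bar V_s+(1-\eta)\theta V_s,\qquad c_s(t)=\hat V_s(t)/t-\hat V_s'(t).
\]
We have $\eta'\le0$ and $\bar V_s\ge\theta V_s$. Convexity of the positive part therefore gives $-\hat V_s'\ge(\theta k-\hat V_s/t)_+$. So $\hat V_s$ is nonincreasing, and $c_s(t)\ge\theta k(s,t)$.

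For $t<b$ we have $\int c_s(t)\,ds=q(t)\ge1$. For $t>b$, the choice of $\eta$ gives $\int\hat V_s(t)\,ds=t\ln(1/t)$, and hence $\int c_s(t)\,ds=1$. By \eqref{eq:dual}, every feasible $(r,y)$ satisfies
\[
\int r+\theta\iint ky\le\iint\bigl(r(t)+y_s(t)\bigr)c_s(t)\,dt\,ds\le\int_0^1\hat V_s(0+)\,ds=\int_0^1z(s)\,ds .
\]

\paragraph{Step 4: a matching solution.}
Let $a=be^{-L_+}$. On $(0,b)$, let $y_s$ be the profile that accepts the first record with $\theta tk(s,t)>\bar V_s(t)$. Let $N_s$ be its survival probability at $b$. Thus $N_s=\exp(-\lambda(z(s),\ln(b/s)))$ for $s<b$, and $N_s=1$ otherwise.

By the definition of $\zeta$, we have $N_s\ge a/b$, with equality whenever $z(s)>z_0(s)$. Therefore
\begin{equation}\label{eq:slack}
(N_s-a/b)\bigl(\bar V_s(b)-\theta V_s(b)\bigr)=0 .
\end{equation}
On $[b,1]$, let $y_s$ be $N_s-a/b$ times the profile that attains $V_s(b)$. Then $r_{a,b}+y_s$ is a profile. The equality case of \eqref{eq:dual}, followed by \eqref{eq:slack}, gives
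\[
\theta\int_0^1k(s,t)y_s(t)\,dt=z(s)-N_s\bar V_s(b)+\Bigl(N_s-\frac ab\Bigr)\theta V_s(b)=z(s)-\frac ab\bar V_s(b).
\]
Integrate over $s$ and use $\bar D(b)=0$. This yields $\theta\iint ky=\int z-a\ln(1/b)$. As $\int r_{a,b}=a\ln(1/b)$, the pair $(r_{a,b},y)$ attains the bound of Step 3.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Fix $0<a\le b<1$ and $s$. We may assume that $y_s$ vanishes on $(0,s)$. Put $Y(t)=\int_0^ty_s(u)\,du/u$. The function $r_{a,b}+y_s$ is a profile exactly when $y_s+Y\le h$, where $h=1$ on $(0,b)$ and $h=1-a/b$ on $[b,1]$. In particular, $Y\le1-a/b$ everywhere. Also, Lemma~\ref{lem:shape} gives
\begin{equation}\label{eq:JT}
J(a,b)=a\ln\frac1b+\theta\int_0^1\Bigl(V_s(a)-\frac abV_s(b)\Bigr)ds .
\end{equation}

Let $f$ be nonincreasing. The part of $\int k(s,t)y_s(t)\,dt$ after $b$ is at most $(1-a/b-Y(b))V_s(b)$. The part before $b$ is at most $V_s(a)-(1-Y(b))V_s(b)$. For $s<b$ this follows from Lemma~\ref{lem:late} and $b(1-Y(b))\ge a$, and for $s\ge b$ both sides vanish. By \eqref{eq:JT}, the limit of $\opt{pos}$ is at most $\sup J(a,b)$. By \eqref{eq:sup}, this is at most the limit of $\opt{ord}$. The reverse inequality always holds.

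Now let $f(\xi)=\alpha\xi^{\alpha-1}$ with $\alpha>1$. The objective is $\int_s^1f(s/t)\,dY(t)$, whose integrand is positive and decreasing. So a pointwise largest $Y$ is optimal. Since $(tY)'\le h$,
\[
Y(t)\le\min\Bigl\{1-\frac ab,\ \frac1t\int_s^th\Bigr\}\qquad(t\ge s).
\]
For $s\ge a$, this bound is attained by taking $y_s+Y=h$ from $s$ on. That choice earns $V_s(a)-(a/b)V_s(b)$, by the equality case of \eqref{eq:dual}.

For $s<a$, the bound is attained by accepting the first record in $[s,sb/a]$, which earns $1-(a/b)^\alpha$. For these $s$, \eqref{eq:Vpower} gives
\[
V_s(a)-\frac abV_s(b)=(s/a)^{\alpha-1}\bigl(1-(a/b)^\alpha\bigr).
\]
Integrating over $s$ and using \eqref{eq:JT}, we obtain the value
\[
K(a,b)=J(a,b)+\theta(1-1/\alpha)\,a\bigl(1-(a/b)^\alpha\bigr),
\]
which is the expression in \eqref{eq:pos}. Its derivative in $b$ is
\[
\partial_bK=\frac ab\Bigl(\theta\,\frac{Q(b)}b+\theta(\alpha-1)\Bigl(\frac ab\Bigr)^\alpha-1\Bigr).
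\]
If $\theta(\alpha-1+1/\theta^\star)>1$, this is positive at $a=b=1/e$. So $\sup K>1/e$.

Suppose instead that $\theta(\alpha-1+1/\theta^\star)\le1$. As a function of $(a/b,b)$, the value $K$ extends continuously to $[0,1]^2$. For fixed $a/b$, it is nondecreasing in $b\le1/e$. So it has a maximizer with $b\ge1/e$. If $0<a<b$ there, then $\partial_bK<0$, contradicting maximality. If $a=b$, then $K\le1/e$. If $a=0$, then $K=\theta Q(0)\le\theta Q(1/e)\le1/e$. Finally, $K(1/e,1/e)=1/e$.
\end{proof}

\subsection{The oblivious adversary}

\begin{proof}[Proof of Theorem~\ref{thm:obl}]
Write $a=a_R$ and $b=b_R$. Take an $R$-fallback family. The discrete profiles $r_{b,b}^\downarrow$ for $s=\infty$, and $n\int_{\text{cell }s}x_\sigma^\downarrow\,d\sigma$ for $s\in[n]$, agree before the signal. So they define a policy. By Lemma~\ref{lem:limit}(ii), it has robustness at least $R$ and loses at most $\varepsilon_n$ in consistency.

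Conversely, take a policy of robustness $R'$ and put $R=(R'-H_n/n)_+$. By Lemma~\ref{lem:limit}(i), it yields profiles $x_s$, $s\in(0,1]$, with $\int x_s\ge R$ and a loss of at most $\varepsilon_n$ in consistency. We turn them into an $R$-fallback family without decreasing any $x_s$ on $[s,1]$.

Fix $s$ and write $x=x_s$. We have $x=m/t-m'\le m/t$, and $m(t)\le\min\{t,m(\tau)\}$ for $t\le\tau$. Hence
\begin{equation}\label{eq:m}
\int_0^\tau x=\int_0^\tau\frac{m(t)}t\,dt-m(\tau)\le m(\tau)\ln\frac\tau{m(\tau)} .
\end{equation}
Taking $\tau=1$ shows that $R\le1/e$ and $a\le m(1)\le b$. There are three cases.
\begin{itemize}
\item If $s>b$, replace $x$ by $r_{b,b}$. On $[s,1]$ we have $x\le m(1)/t\le b/t$.
\item If $m(1)\le s\le b$, replace $x$ by $r_{s,s}$. On $[s,1]$ we have $x\le s/t$. Also $\int r_{s,s}=s\ln(1/s)\ge R$, because $a\le s\le b$.
\item If $s<m(1)$, let $\tau\ge s$ be the first time with $m(\tau)=s$. Replace $x$ by $r_{s,s}$ on $(0,\tau)$ only. Both profiles have survival probability $s/\tau$ at $\tau$, so the result is a profile. On $[s,\tau)$ we have $x\le s/t$. By \eqref{eq:m}, the total integral does not decrease.
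\end{itemize}
The new family is $R$-fallback, so the consistency of the policy is at most $C(R)+\varepsilon_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obl}]
The formula for $T$ follows from Lemma~\ref{lem:shape} and Corollary~\ref{cor:power}. Write $a=a_R$ and $b=b_R$, and recall that $\beta<1/e\le b$.

For $s\le b$, take $x_s=r_{c,c}$ with $c=\max\{s,a,\beta\}\in[a,b]$. This profile is allowed, and it earns $V_s(a)$. For $\alpha\le1$ no allowed profile earns more. Indeed, Lemma~\ref{lem:late} on the whole interval $(0,1]$ gives the bound $V_s(m(1))$, and $m(1)\ge a$ by \eqref{eq:m}.

For $s>b$, the prescribed profile earns $(b/s)(1-s^\alpha)$, whereas $V_s(a)=1-s^\alpha$. The total is
\[
T(a)-\int_b^1\Bigl(1-\frac bs\Bigr)(1-s^\alpha)\,ds=T(a)-T(b)+b\ln\frac1b=T(a)-T(b)+R .
\]

Finally, let $R=1/e-\delta^2$. As $\delta\to0$, both $a$ and $b$ tend to $1/e$, and $b-a$ has order $\delta$. Since $T'(1/e)=(1-\alpha-e^{-\alpha})/\alpha<0$, the guarantee $R+\theta(T(a)-T(b))$ exceeds $1/e$ for small $\delta>0$.
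\end{proof}

\section{Omitted proof from Section~\ref{sec:adv}}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
We use the instances $\mathcal I_i=(1,2,\dots,i,0,\dots,0)$ of~\cite{EL}. Let $x_s(i)$ be the probability that a policy stops at $i$ on $\mathcal I_n$ under signal time $s$. It stops at $i$ on $\mathcal I_i$ with the same probability. Put $r=\min_sx_s$ and $y_s=x_s-r$. The guarantee on $\mathcal I_i$ is
\[
p_i=r(i)+\theta\sum_{s\le i}g_si^{-\alpha}y_s(i),\qquad\text{where}\quad\sum_ir(i)+\sum_{i\ge s}y_s(i)\le1\ \text{ for all }s .
\]
Conversely, take nonnegative $(r,y)$ that satisfy these constraints. A policy that ignores the items can stop at $i$ with probability $r(i)+y_s(i)\one\{i\ge s\}$. It guarantees at least $p_i$ whenever the best item is at $i$. Hence $\opt{adv}=\max\min_ip_i$.

For weights $w\ge0$, put $d_s=\max_{i\ge s}w_ii^{-\alpha}$. The maximum of $\sum_iw_ip_i$ is
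\[
\max\Bigl\{\max_iw_i,\ \theta\sum_sg_sd_s\Bigr\}.
\]
By the minimax theorem and scaling, $1/\opt{adv}$ is the largest value of $\sum_iw_i$ for which this expression is at most $1$. Raising $w_i$ to $i^\alpha d_i$ preserves that condition. So we must maximize $\sum_ii^\alpha d_i$ over nonincreasing $d$ with $0\le d_i\le i^{-\alpha}$ and $\theta\sum_ig_id_i\le1$.

We claim that $d^\star_i=\min\{c,i^{-\alpha}\}$ is optimal. If $c=1$, it is pointwise largest. Otherwise $\theta\sum_ig_id_i^\star=1$. Let $d$ be feasible. If $d_i>d^\star_i$, then $d_i>c$, so the indices with $d_i>d_i^\star$ form an initial segment of $[n]$. The ratio $i^\alpha/g_i$ is increasing in $i$. Let $\mu$ be its value at the last index of this segment, or at $i=1$ if the segment is empty. Then
\[
\sum_ii^\alpha(d_i-d_i^\star)\le\mu\sum_ig_i(d_i-d_i^\star)\le0 .
\]
This proves the formula.

For the limit, write $c=\tau^{-\alpha}$ with $1\le\tau\le n$. For large $n$ the constraint on $c$ is tight, and it reads
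\[
(\lfloor\tau\rfloor/\tau)^\alpha+\sum_{i>\tau}g_ii^{-\alpha}=1/\theta .
\]
The left-hand side is $1+\alpha\ln(n/\tau)+O(1/\tau)$, so $\tau/n\to e^{-\rho/(\theta\alpha)}$. Finally,
\[
\sum_{i=1}^n\min\{1,(i/\tau)^\alpha\}=n-\frac\alpha{\alpha+1}\,\tau+O(1).\qedhere
\]
\end{proof}

\end{document}
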